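\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Laz}{\mathcal{L}}

\title{Knots and links in smooth convex billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which knots and links occur as periodic trajectories in a typical smooth convex billiard table in three-space. All of them do: the tables containing every link form a residual set in the $C^\infty$ topology. The trajectories we construct creep along closed geodesics of the boundary, and their crossings are read off from a rotation of a torus. Earlier tables containing all links were either non-convex or cylinders with edges. We also show that every billiard knot in a prolate spheroid is ribbon or periodic, so the ball is not the only exception.
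\end{abstract}

\maketitle

\section{Introduction}

The study of periodic billiard trajectories in smooth convex tables began with Birkhoff \cite{Birkhoff}. In three dimensions a periodic trajectory which does not meet itself is a knot, and Jones and Przytycki \cite{JP} and Lamm \cite{Lamm97} raised the problem of finding the knots that a given table contains. A ball contains only the unknot. A cube contains exactly the Lissajous knots of \cite{BHJS}, and every knot in a circular cylinder is ribbon or periodic \cite{LO}, so many knots are missing from both.

Call a table \emph{universal} if it contains every knot and link. Koseleff and Pecker \cite{KP} proved the conjecture of Jones and Przytycki that each knot occurs in some convex polyhedron, which depends on the knot. Dehornoy \cite{Dehornoy} turned Ghrist's template \cite{Ghrist} into a universal table, which is not convex. The result closest to ours is Pecker's theorem \cite{Pecker} that a right cylinder over a non-circular ellipse is universal. A cylinder has edges and flat ends, and his proof rests on the independence of the vertical and horizontal motions in it. This leaves the problem open in Birkhoff's setting. Can a smooth convex table with positive curvature be universal, and if so, is this the exception or the rule? We know of no published example. Here we show that it is the rule.

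As in \cite{KP,Pecker}, we use Kronecker's theorem to prescribe the crossings of a diagram. In the absence of a product structure we draw the diagram on the boundary of the table, using closed geodesics, and the small hops of a trajectory along the boundary take the place of the vertical motion.

\section{Shadows and depths}
\label{sec:shadows}

Let $S\subset\R^3$ be a smooth closed convex surface with Gauss curvature $K>0$ and inward unit normal $n$. A point near $S$ can be written uniquely as $p+z\,n(p)$ with $p\in S$. We call $z$ its \emph{depth} and write $\Pi$ for the projection to $p$. By an increasing change of the coordinate $z$ we may identify an open inner collar of $S$ with $S\times\R$. Adding the two ends $z=\pm\infty$ gives the three-sphere. All links are tame.

A \emph{shadow} is an immersion $\gamma:C\to S$ of a finite union of circles, with finitely many multiple points, at which the branches are pairwise transverse. The points of $C$ sent to multiple points are the \emph{crossing times}. The shadow is \emph{generic} if it has only double points. A \emph{lift} is a map $(\gamma,z):C\to S\times\R$ with $z$ continuous and piecewise smooth. We say that $\gamma$ \emph{carries} the link $L$ if some lift is an embedded link of type $L$. The type of an embedded lift depends only on the order of the depths at each multiple point, as one sees by linear interpolation of $z$.

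\subsection{Inscribed polygons}

Parametrize each circle of $C$ by $\theta\in\R/\Z$. Let $x_h:C\to S$ be a family of maps, smooth in $(\theta,h)$ for $h$ near $0$, with
\begin{equation}\label{family}
x_h=\gamma+O(h^2).
\end{equation}
Choose a real number $b$, the \emph{intercept}, for each circle. For an integer $N$ put $h=1/N$, and let $P_N:C\to\R^3$ be the piecewise affine map which agrees with $x_h$ at the points where $N\theta+b\in\Z$. Its image is a union of $N$-gons inscribed in $S$.

Call the fractional part $t=\{N\theta+b\}$ the \emph{phase} at $\theta$. The error formula for linear interpolation reads
\[
P_N(\theta)=x_h(\theta)+\tfrac12h^2\,t(1-t)\,\gamma''(\theta)+O(h^3).
\]
Since $x_h$ lies on $S$, the depth of $P_N(\theta)$ is
\begin{equation}\label{depth}
z_N(\theta)=h^2d(\theta)\,t(1-t)+O(h^3),\qquad d=\tfrac12\langle\gamma'',n\rangle>0.
\end{equation}
So the crossings of $P_N$ are governed by the phases at the crossing times. As $N$ increases, these phases follow an orbit of a rotation of a torus.

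\begin{defn}
A parametrized generic shadow is \emph{nonresonant} if $\theta=0$ is a crossing time on each circle, and if the number $1$ and the remaining crossing times in $(0,1)$, taken from all the circles, are linearly independent over $\Q$.
\end{defn}

\begin{lem}\label{lem:polygons}
Let $\gamma$ be a nonresonant shadow carrying $L$, and let $x_h$ satisfy \eqref{family}. There are intercepts and a constant $c_0>0$ such that, for infinitely many $N$, the map $P_N$ is a link of type $L$ whose vertices are at mutual distances at least $c_0/N$.
\end{lem}

\begin{proof}
Fix a lift of type $L$ and a number $0<\delta<1/2$ with $\delta\max d<\frac14\min d$. At each double point give the target phase $1/2$ to the deeper branch and the target phase $\delta$ to the other. On each circle take $b$ to be the target at $\theta=0$. Kronecker's theorem says that the positive multiples of $(\theta_1,\dots,\theta_m)$ are dense in $\R^m/\Z^m$ if $1,\theta_1,\dots,\theta_m$ are independent over $\Q$. Hence all the phases converge to their targets along some sequence $N\to\infty$. We consider large $N$ in this sequence.

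If $a,\tilde a$ are the two times of a double point, transversality gives
\begin{equation}\label{transverse}
|\gamma(\theta)-\gamma(\tilde\theta)|\ge c_1\bigl(|\theta-a|+|\tilde\theta-\tilde a|\bigr)
\end{equation}
for $(\theta,\tilde\theta)$ near $(a,\tilde a)$, with $c_1>0$. The curves $\gamma_\sigma=\Pi((1-\sigma)\gamma+\sigma P_N)$, $0\le\sigma\le1$, differ from $\gamma$ by $O(h^2)$, and their one-sided derivatives differ from $\gamma'$ by $O(h)$. They are therefore injective on all parameter intervals of some fixed length. By compactness and \eqref{transverse}, any self-intersection of $\gamma_\sigma$ has its parameters within $O(h^2)$ of such a pair $(a,\tilde a)$. A shift of this size changes the phases by $O(h)$. By \eqref{depth} the two values of $z_N$ there are distinct, and are ordered as in the given lift. Thus $(\gamma_\sigma,z_N)$ is a piecewise smooth isotopy from a lift of type $L$ to $P_N$.

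Consider two distinct vertices. If their parameters are close to each other on one circle, their distance is at least a constant times $h$, because $\gamma$ is an immersion. If their parameters are close to a pair $(a,\tilde a)$, the same bound follows from \eqref{family} and \eqref{transverse}, since no vertex has parameter within $\delta h/2$ of a crossing time. In all other cases the distance is bounded below by a constant.
\end{proof}

\section{Convex tables and their geodesics}
\label{sec:tables}

A \emph{table} will from now on be a compact convex body in $\R^3$ whose boundary $S$ is smooth and has positive Gauss curvature. We refer to it by its boundary. Support functions identify the set of tables with an open subset of $C^\infty(S^2)$, so it is a Baire space. The tables near $S$ are the graphs
\[
S_f=\{p+f(p)\,n(p):p\in S\}
\]
with $f$ small in $C^\infty(S)$.

An inscribed closed polygon is a \emph{periodic trajectory} if at each vertex the outgoing unit vector minus the incoming unit vector is normal to $S$. Equivalently, its $N$ vertices form a critical point of the perimeter on $S^N$. It is \emph{nondegenerate} if this critical point is nondegenerate.

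\begin{defn}
A \emph{billiard link} is a finite union of pairwise disjoint periodic trajectories, each of which is a simple closed polygon. It is \emph{nondegenerate} if all its components are.
\end{defn}

\subsection{Lazutkin parameter, horseshoes}

Let $\kappa>0$ be the curvature, as a space curve, of a curve $x$ on $S$. The curve is a geodesic exactly when its principal normal is $n$. The \emph{Lazutkin length} of an arc is
\[
\Laz=\int\kappa^{2/3}\,ds=\int\frac{|x'\times x''|^{2/3}}{|x'|}\,d\theta .
\]
A \emph{Lazutkin parameter} on a closed curve is a parameter $\theta\in\R/\Z$ proportional to this length, that is, one for which $\kappa^2|x'|^3$ is constant. It was introduced for plane billiards in \cite{Lazutkin}. For its role in higher dimensions see \cite{BMT}.

Closed geodesics are always prime. We say that $S$ \emph{has a horseshoe} if its geodesic flow has a compact hyperbolic invariant set on which it is a suspension of an infinite transitive subshift of finite type. The closed orbits in a horseshoe are hyperbolic. Only finitely many of them are shorter than a given bound, and infinitely many pass through any neighbourhood of any point of the horseshoe.

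We use two published theorems.
\begin{itemize}
\item The metrics whose geodesic flow has a horseshoe are $C^\infty$ dense among the positively curved metrics on $S^2$ (Knieper and Weiss \cite{KW}).
\item If $S$ is a table, every metric sufficiently $C^\infty$ close to the induced one is induced by an embedding of $S$ in $\R^3$ which is $C^\infty$ close to the inclusion. This is the openness part of the solution of Weyl's problem (Nirenberg \cite{Nirenberg}; for the $C^\infty$ form see Hamilton \cite[Part III, \S2.1]{Hamilton}).
\end{itemize}
Together they show that \emph{the tables with a horseshoe are dense}.

\section{Main results: links in a generic table}

We can now state our answer.

\begin{thm}\label{thm:main}
There is a residual, hence dense, set of tables each of which contains every knot and every link as a billiard link.
\end{thm}

There are countably many link types, so this follows by Baire's theorem from a more precise statement about one link at a time.

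\begin{thm}\label{thm:open}
Let $L$ be a link and let $\varepsilon>0$. The tables containing a nondegenerate billiard link of type $L$, all of whose points are at distance less than $\varepsilon$ from the boundary, form an open and dense set.
\end{thm}

{\sc Exceptional tables.} It is not enough to exclude the ball from theorem~\ref{thm:main}. Recall that a knot is \emph{periodic} if it can be placed so as to be invariant under a nontrivial rotation of finite order about an axis which it does not meet.

\begin{thm}\label{thm:spheroid}
Every billiard knot in a prolate spheroid is ribbon or periodic.
\end{thm}

For instance $8_{10}$, which is neither (see \cite{LO}), occurs in no prolate spheroid.

Two corollaries of theorem~\ref{thm:open} are immediate.

\begin{cor}
For a residual set of tables, every link type occurs infinitely often in every neighbourhood of the boundary.
\end{cor}
\begin{proof}
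Intersect the sets of theorem~\ref{thm:open} over all $L$ and all $\varepsilon=1/j$. No single trajectory lies in all these collars.
\end{proof}

\begin{cor}
Given finitely many links, every table is a $C^\infty$ limit of tables which contain all of them and are bounded by components of real algebraic surfaces.
\end{cor}
\begin{proof}
A finite intersection of open dense sets is open and dense, and a defining function of a table can be approximated by polynomials.
\end{proof}

\section{The heart of the proof}
\label{sec:heart}

For a regular closed curve $x:\R/\Z\to S$ and small $h>0$ put
\[
B_h[x](\theta)=\frac{x(\theta+h)-x(\theta)}{|x(\theta+h)-x(\theta)|}-\frac{x(\theta)-x(\theta-h)}{|x(\theta)-x(\theta-h)|}.
\]
The polygons $P_N$ of section~\ref{sec:shadows} are trajectories precisely when $B_h[x_h]$ is normal to the table at every vertex. We need two lemmas, whose proofs occupy sections~\ref{sec:geodesics} and~\ref{sec:finish}.

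\begin{lem}\label{lem:geodesics}
For every link $L$ there is a dense set of tables having finitely many hyperbolic closed geodesics which, in suitable Lazutkin parameters, form a nonresonant shadow carrying $L$.
\end{lem}

\begin{lem}\label{lem:formal}
Let $\gamma$ be a hyperbolic closed geodesic in a Lazutkin parameter, and let $r$ be a positive integer. There is a smooth family of curves $x_h=\gamma+O(h^2)$ on $S$ such that the component of $B_h[x_h](\theta)$ tangent to $S$ at $x_h(\theta)$ is $O(h^r)$, uniformly in $\theta$.
\end{lem}

\begin{proof}[Proof of theorem~\ref{thm:open}]
\textit{Openness.} A nondegenerate critical point of the perimeter persists, and moves continuously, when the table is perturbed. A small motion of the vertices keeps a polygonal link embedded and does not change its type.

\textit{Density.} Let $\mathcal U$ be a nonempty open set of tables. Choose $S\in\mathcal U$ and a shadow $\gamma$ on it as in lemma~\ref{lem:geodesics}. There is a $q\ge2$ such that $S_f\in\mathcal U$ for every smooth $f$ with sufficiently small $C^q$ norm. Apply lemma~\ref{lem:formal} with $r=q+1$ to each component of $\gamma$. Lemma~\ref{lem:polygons} then gives links $P_N$ of type $L$ with $h=1/N$ arbitrarily small. We tilt the table at their vertices.

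At a vertex $v$ write $B_v$ for the value of $B_h[x_h]$ and $B_v^\top$ for its tangential part. We have $\langle B_v,n\rangle=h\kappa|\gamma'|+O(h^2)$, so the tangent vector
\[
a_v=-B_v^\top/\langle B_v,n\rangle
\]
is $O(h^{r-1})$. Let $\chi$ be a smooth function on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$. Define
\[
f(p)=\sum_v\chi\Bigl(\frac{3|p-v|}{c_0h}\Bigr)\langle a_v,p-v\rangle .
\]
The terms have disjoint supports, by the separation of the vertices. Therefore
\[
\|f\|_{C^q}=O(h^{r-1}h^{1-q})=O(h),
\]
and $S_f\in\mathcal U$ for large $N$. The surface $S_f$ passes through each $v$, and its normal there is parallel to $n-a_v$, hence to $B_v$. So $P_N$ is a billiard link of $S_f$. By \eqref{depth} it lies within $\varepsilon$ of the boundary for large $N$.

\textit{Nondegeneracy.} Fix such an $N$. Let $\psi$ be a smooth function on $S_f$ equal to $\frac12|p-v|^2$ near each vertex $v$, and replace $S_f$ by the graph of $\sigma\psi$ over it. The vertices and their tangent planes do not move, so $P_N$ is still a billiard link. The Hessian $H$ of the perimeter of a component becomes $H-\sigma A$, where $A=\sum_v|B_v|\,|\delta v|^2$ is positive definite. Since $\det(H-\sigma A)$ is a nonzero polynomial in $\sigma$, all components are nondegenerate for small $\sigma\ne0$.
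\end{proof}

\section{Spheroids}

We prove theorem~\ref{thm:spheroid} by sliding a trajectory along its invariant torus until it acquires a mirror symmetry. Lamm and Obermeyer \cite{LO} did this for the circular cylinder. In a spheroid the equations separate as in Euler's two center problem. As Dullin and Montgomery \cite{DM} do for that problem, we represent trajectories by straight lines on a flat torus and locate the special ones by symmetry, without evaluating elliptic integrals.

A planar billiard knot is trivial, hence ribbon. A trajectory with zero angular momentum about the axis is planar. So consider a non-planar billiard knot with unit speed, oriented so that its angular momentum $J$ is positive. It misses the axis. Put the foci at distance $1$ from the centre, and in cylindrical coordinates $(\rho,\varphi,\zeta)$ set
\[
\rho=\sinh\lambda\sin\nu,\qquad \zeta=\cosh\lambda\cos\nu,\qquad \lambda>0,\quad 0<\nu<\pi .
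\]
The wall is $\lambda=\lambda_0$. In the time $\tau$ given by $dt=(\sinh^2\lambda+\sin^2\nu)\,d\tau$ the motion takes place on the zero level of the Hamiltonian
\[
\frac12\Bigl(p_\lambda^2+\frac{J^2}{\sinh^2\lambda}-\sinh^2\lambda\Bigr)
+\frac12\Bigl(p_\nu^2+\frac{J^2}{\sin^2\nu}-\sin^2\nu\Bigr),
\]
with
\begin{equation}\label{phidot}
\frac{d\varphi}{d\tau}=\frac{J}{\sinh^2\lambda}+\frac{J}{\sin^2\nu}>0 .
\end{equation}
A reflection reverses $p_\lambda$. The potential for $\lambda$ decreases, so $\lambda$ oscillates between a turning point and the wall. The only critical point of the potential for $\nu$ is its minimum at $\pi/2$, and $\nu\equiv\pi/2$ would give a planar trajectory. So $\nu$ oscillates between two turning points.

Let $\theta_1,\theta_2\in\R/\Z$ be the angle variables of these oscillations, measured from turning points. Then $\lambda$ is an even function of $\theta_1$ which determines $\theta_1$ up to sign, and likewise for $\nu$ and $\theta_2$. The trajectory is closed, so after an affine change of $\tau$ and a rotation it is given by
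\begin{equation}\label{line}
\theta_1=p\tau+\alpha,\qquad\theta_2=q\tau,\qquad\varphi=2\pi\omega\tau+f_1(\theta_1)+f_2(\theta_2).
\end{equation}
Here $p,q$ are coprime positive integers and $\omega$ is rational. By \eqref{phidot} the periodic functions $f_1,f_2$ can be taken odd. For every $\alpha$, equation \eqref{line} defines a trajectory $X_\alpha$. Let the given one be $X_{\alpha_0}$.

The shift $\tau\mapsto\tau+1$ rotates the trajectory by $2\pi\omega$. If $\omega\notin\Z$ the knot is therefore periodic. Suppose that $\omega\in\Z$. Then the $X_\alpha$ are closed polygons with least period $1$ in $\tau$, depending continuously on $\alpha$, and $X_{\alpha_0}$ is injective on $\R/\Z$.

If $X_\alpha(\tau)=X_\alpha(\tilde\tau)$ with $\tau\ne\tilde\tau$ in $\R/\Z$, then $\theta_i(\tilde\tau)=\pm\theta_i(\tau)$ for $i=1,2$. There are four choices of signs.
\begin{itemize}
\item $(+,+)$. This is impossible, because $p$ and $q$ are coprime.
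\item $(+,-)$. The conditions for an intersection are
\[
p(\tau-\tilde\tau)\in\Z,\quad q(\tau+\tilde\tau)\in\Z,\quad 2\pi\omega(\tau-\tilde\tau)+2f_2(q\tau)\in2\pi\Z .
\]
They do not involve $\alpha$, so they would give a self-intersection of $X_{\alpha_0}$.
\item $(-,+)$. The conditions are
\[
p(\tau+\tilde\tau)+2\alpha\in\Z,\quad q(\tau-\tilde\tau)\in\Z,\quad 2\pi\omega(\tau-\tilde\tau)+2f_1(p\tau+\alpha)\in2\pi\Z .
\]
Adding $(\alpha-\alpha_0)/p$ to both $\tau$ and $\tilde\tau$ would again give a self-intersection of $X_{\alpha_0}$.
\item $(-,-)$. Now $p(\tau+\tilde\tau)+2\alpha$ and $q(\tau+\tilde\tau)$ are integers, so $2q\alpha\in\Z$.
\end{itemize}
Thus $X_\alpha$ is embedded whenever $2q\alpha\notin\Z$. Let $\alpha_*$ be a point of $\frac1{2q}\Z$ nearest to $\alpha_0$. Our knot is isotopic to $X_\alpha$ for values of $\alpha$ arbitrarily close to $\alpha_*$.

For $\alpha=\alpha_*$ there is a time $\tau_*$ at which $2\theta_1$ and $2\theta_2$ are both integers: take $\tau_*=j/(2q)$ with $pj+2q\alpha_*\equiv0 \pmod q$. By \eqref{line} the points $X_{\alpha_*}(\tau_*\pm\tau)$ are mirror images in a fixed plane through the axis. Only case $(-,-)$ can occur, and it now says that $\tau+\tilde\tau\equiv2\tau_*\pmod 1$. So all self-intersections are double points in the mirror plane, formed by a branch and its mirror image. By \eqref{phidot} the branches cross that plane transversally. No double point is a vertex, since at a vertex $\theta_1=-\theta_1$ and we would also be in case $(+,-)$. The two branches at a double point are thus straight segments which cross each other.

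Consequently our knot is obtained from an embedded arc with ends on the mirror plane, together with its mirror image, by resolving the double points on that plane into crossings. Such a knot is a symmetric union, and symmetric unions are ribbon \cite{KT,Lamm00,LO}. The ribbon disc is swept out by the segments joining mirror image points, with a half twist at each resolved double point. This proves theorem~\ref{thm:spheroid}.\qed

\section{Closed geodesics which carry a given link}
\label{sec:geodesics}

Several explicit families of plane curves are known to carry all knots \cite{Manturov,EHLN}. We cannot prescribe the shape of a geodesic, so we rely instead on the fact that nearby geodesics in positive curvature cross each other repeatedly. We begin with two facts about shadows. The first is the classical device of monotone diagrams. In it we allow corners away from the double points.

\begin{lem}\label{lem:loop}
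Let $p$ be a point where a component of a generic shadow $\gamma$ crosses itself. Let $\gamma^-$ be obtained by deleting one of the two loops into which $p$ divides that component. Every link carried by $\gamma^-$ is carried by $\gamma$.
\end{lem}

\begin{proof}
Take an embedded lift of $\gamma^-$ lying in $z<z_0$. Modify it as follows. Just before $p$ let $z$ increase to $z_0$. Let it go on increasing strictly along the whole deleted loop, and just after the second passage through $p$ let it fall back to its former value. This is an embedded lift of $\gamma$. Its part in the ball $z\ge z_0$ is an arc on which $z$ has a single maximum. That arc is unknotted, so it is isotopic in the ball, with ends fixed, to an arc with a single maximum lying over the corner of $\gamma^-$. No other branch passes near $p$, so the result is a lift of $\gamma^-$ with the original crossings.
\end{proof}

The \emph{framing number} of an embedded lift of a closed curve is its linking number with a copy pushed off slightly in the $z$ direction.

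\begin{lem}\label{lem:framing}
Every shadow $c$ with one component has a smooth lift which is an unknot with framing number $-1$, $0$ or $1$.
\end{lem}

\begin{proof}
Choose a parameter $t\in\R/\Z$ for which the sums $t+\tilde t$, taken over the unordered pairs $t\ne\tilde t$ with $c(t)=c(\tilde t)$, are all different modulo $1$. Put $z_\alpha(t)=\cos2\pi(t-\alpha)$. Such a pair has equal depths exactly when $t+\tilde t\equiv2\alpha$. So the lift $(c,z_\alpha)$ is embedded except at finitely many $\alpha$ modulo $1$, at each of which a single crossing change takes place. The embedded lifts have one maximum and one minimum of $z$, so they are one-bridge knots, that is, unknots.

A crossing change alters the framing number $w(\alpha)$ by $\pm2$. Since $z_{\alpha+1/2}=-z_\alpha$ gives the mirror image, $w(\alpha+1/2)=-w(\alpha)$. Hence $|w(\alpha)|\le1$ for some $\alpha$.
\end{proof}

Finitely many geometrically distinct closed geodesics always form a shadow, since two geodesic arcs which are tangent coincide.

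\begin{lem}\label{lem:braid}
Suppose that $S$ has a horseshoe and that $L$ has $\mu$ components. There is a shadow $\gamma$ consisting of $\mu$ hyperbolic closed geodesics such that every generic shadow sufficiently $C^1$ close to $\gamma$ carries $L$.
\end{lem}

\begin{proof}
\textit{A solid torus.} By Alexander's theorem $L$ is the closure of a braid $\beta_0$, say on $k$ strands. Let $m_1,\dots,m_\mu$ be the lengths of the cycles of its permutation. Let $\Delta^2$ be the full twist, and choose $M$ so that each of $\beta_0$, $\beta_0\Delta^{2}$ and $\beta_0\Delta^{-2}$ is a word of length at most $M$ in the standard generators and their inverses. Put
\[
\ell=2\pi/\sqrt{\min K},\qquad I_r=(r\ell,(r+1)\ell),\quad r=0,\dots,M.
\]
Choose a closed geodesic $c$ in the horseshoe, parametrized by arc length $s$, of length $T>(M+1)\ell$. Let $(c,z)$ be the unknot given by lemma~\ref{lem:framing}, with framing number $w$. With $e$ a unit normal field of $c$ in $S$, define
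\[
F(s,y)=\exp_{c(s)}\bigl(y\,e(s)\bigr),\qquad \Phi(s,y,u)=\bigl(F(s,y),\,z(s)+u\bigr).
\]
The map $\Phi$ is injective on the core $y=u=0$ and is a local diffeomorphism along it. So it embeds $(\R/T\Z)\times[-\eta,\eta]^2$ in $S\times\R$ for some $\eta>0$. We choose the sign of $e$ so that $\Phi$ preserves orientation. The image is an unknotted solid torus whose product framing has $w$ full twists. Hence $\Phi$ takes the closed braid
\[
\beta=\beta_0\Delta^{-2w}
\]
to a link of type $L$. The braid $\beta$ has the same permutation as $\beta_0$ and is a word of length at most $M$.

\textit{The geodesics.} Geodesics $C^1$ close to $c$ have the form $F(s,y(s))$, where $y$ solves a smooth second order equation whose linearization at $y=0$ is the Jacobi equation $y''+K(c(s))y=0$. We claim that
\begin{equation}\label{sturm}
y-\tilde y\ \text{ takes both signs in each of }I_0,\dots,I_M
\end{equation}
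whenever $y$ and $\tilde y$ are distinct solutions on $[0,T]$ which are sufficiently $C^1$ small. Otherwise take a sequence of counterexamples tending to $0$, and divide the differences by their $C^1$ norms. A subsequence converges to a nonzero solution of the Jacobi equation which does not change sign in some $I_r$. But by Sturm's comparison theorem that solution has a zero in $I_r$, and its zeros are simple. This proves the claim.

Choose closed geodesics $\gamma_1,\dots,\gamma_\mu$ in the horseshoe, with distinct lengths greater than $2(k+1)T$, each having a tangent vector very close to $c'(0)$. They form our shadow $\gamma$. Each $\gamma_i$ has a proper subarc
\[
F(s,y_i(s)),\qquad 0\le s\le(k+1)T,
\]
with $y_i$ as small as we please in $C^1$, and in particular $|y_i|<\eta$. The solutions
\[
y_{ij}(s)=y_i(s+jT),\qquad 0\le s\le T,\quad 1\le i\le\mu,\quad 0\le j\le m_i,
\]
are pairwise distinct. Indeed, an equality would force two of the geodesics to coincide, or one of them to close up too early. So \eqref{sturm} holds for every pair of them.

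The existence of these subarcs, the bounds $|y_i|<\eta$ and the finitely many conditions \eqref{sturm} all survive a $C^1$ small perturbation. We use nothing else, so we now replace $\gamma$ by any nearby generic shadow and keep the notation.

\textit{The braid.} By \eqref{sturm} there is an $a_i\in I_0$ with $y_i(a_i)=y_i(a_i+m_iT)$. The arc $a_i\le s\le a_i+m_iT$ is then a loop which goes $m_i$ times around the $(s,y)$ annulus. It is cut off from $\gamma_i$ by a double point. By lemma~\ref{lem:loop}, applied $\mu$ times, it suffices to show that these $\mu$ loops carry $L$.

Over $[\ell,T]$ the loops consist of the $k$ strands $y_{ij}$ with $0\le j<m_i$. Over $[0,\ell]$ they join the end of strand $(i,j)$ to the beginning of strand $(i,j+1)$, where $j$ is read modulo $m_i$. Fix $k$ distinct levels of $u$ in $(-\eta,\eta)$. Assign them to the strands at $s=\ell$ so that the permutation of $\beta$ takes the level of $(i,j)$ to the level of $(i,j+1)$. This is possible because its cycles have the lengths $m_i$.

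As $s$ increases keep $u$ constant on each strand, apart from one exchange for each letter of $\beta$. The $r$th letter calls for the strands on two adjacent levels to change places, and its exponent specifies which of the two must have the larger $y$ while they do so. By \eqref{sturm} there is a subinterval of $I_r$ on which their $y$ coordinates are in the required order. Make the exchange there. Over $[0,\ell]$ keep $u$ constant. Our assignment of levels makes $u$ continuous around each loop.

The resulting curve in the solid torus is the closed braid $\beta$, as its projection along $y$ to the $(s,u)$ annulus shows. Its image under $\Phi$ is a lift of the loops, and has type $L$.
\end{proof}

\section{Completing the proof of theorem 2}
\label{sec:finish}

It remains to prove lemmas~\ref{lem:geodesics} and~\ref{lem:formal}. For the first we move the geodesics and make the table follow them.

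\begin{lem}\label{lem:follow}
Let $\gamma:C\to S$ be a shadow made of closed geodesics. Let $A\subset C$ be a finite union of disjoint closed arcs containing no crossing time. Suppose that $\gamma^j\to\gamma$ in $C^\infty(C,\R^3)$, and that outside $A$ each $\gamma^j$ lies on $S$ and is a geodesic up to parametrization. Then for large $j$ there are tables $S^j\to S$ on which $\gamma^j$ consists of closed geodesics. They are hyperbolic if those of $\gamma$ are.
\end{lem}

\begin{proof}
Along a slight extension of each arc of $\gamma(A)$ use Fermi coordinates $(s,y)$ on $S$, together with the depth $z$. Take the coordinate strips so narrow that they are embedded, disjoint, and meet no other part of $\gamma$. Over such a strip $\gamma^j$ is a graph $(s,y^j(s),z^j(s))$. Its principal normal converges to $n$ in $C^\infty$. The plane orthogonal to this principal normal contains the tangent of $\gamma^j$ and a unique vector of the form $\partial_y+g^j(s)\,\partial_z$. The functions $y^j,z^j,g^j$ tend to $0$ in $C^\infty$, and $z^j=g^j=0$ outside $A$. Put
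\[
f^j(s,y)=\chi(y)\bigl(z^j(s)+g^j(s)(y-y^j(s))\bigr),
\]
where $\chi$ is a fixed cutoff, equal to $1$ near $0$ and supported well inside the width of the strip. Extend $f^j$ by zero and let $S^j=S_{f^j}$. This surface contains $\gamma^j$, and its normal along $\gamma^j$ is the principal normal. So $\gamma^j$ is geodesic. The lengths and the Jacobi equations converge, so hyperbolicity persists.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:geodesics}]
By section~\ref{sec:tables} we may start from a table $S$ with a horseshoe. Take $\gamma$ from lemma~\ref{lem:braid}. We make two arbitrarily small perturbations.

First we make the shadow generic. Near each multiple point replace the branches, one at a time, by nearby geodesic arcs of $S$, so that no three are concurrent. Join the new arcs to the rest of $\gamma$ within $S$, along parameter arcs containing no crossing time. The new shadow is generic and is as close to $\gamma$ as we like in $C^\infty$, so it carries $L$. By lemma~\ref{lem:follow} it consists of hyperbolic closed geodesics of a nearby table. It also carries $L$ on that table, because $\Pi$ identifies the two diagrams. We again write $S$ and $\gamma$ for the new table and shadow.

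Every circle of $C$ contains a crossing time, by the construction in lemma~\ref{lem:braid}. The crossing times thus divide $C$ into \emph{edges}, and we next adjust their Lazutkin lengths. On one edge, parametrized by arc length, consider
\[
\gamma+\sigma\psi\,n,\qquad\psi(s)=\psi_0(s)\sin\omega s,
\]
where $\psi_0\ne0$ is a bump function supported inside the edge. The integrand of $\Laz$ involves two derivatives of the curve. Collecting the terms of highest order in $\omega$ gives
\[
\frac{d^2\Laz}{d\sigma^2}\Big|_{\sigma=0}=-\frac29\int\kappa^{-4/3}(\psi'')^2\,ds+O(\omega^3).
\]
The integral has exact order $\omega^4$, so this derivative is nonzero for some fixed large $\omega$. Hence $\Laz$ takes uncountably many values as $\sigma$ ranges over any neighbourhood of $0$. Treating the edges in turn, we can make their Lazutkin lengths algebraically independent over $\Q$. By lemma~\ref{lem:follow} the perturbed curves are hyperbolic closed geodesics of a nearby table. They project to $\gamma$ under $\Pi$, so they still form a generic shadow carrying $L$.

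On each circle start the Lazutkin parameter at a crossing time. If the successive edges of that circle have Lazutkin lengths $\Laz_1,\dots,\Laz_m$, its other crossing times are
\[
\frac{\Laz_1+\dots+\Laz_j}{\Laz_1+\dots+\Laz_m},\qquad 1\le j<m .
\]
Taken over all circles, these quotients and the total lengths generate the same field as the edge lengths, and are equal to them in number. So the quotients are algebraically independent, and the shadow is nonresonant.
\end{proof}

The last step is a formal expansion of the kind familiar for plane billiards from \cite{Lazutkin,MM}. For the dynamics near a hyperbolic closed geodesic in higher dimensions compare \cite{CT}.

\begin{proof}[Proof of lemma~\ref{lem:formal}]
Let $x$ be any regular closed curve on $S$. Write $v=|x'|$ for its speed, $\mathbf t$ for its unit tangent, $e=n\times\mathbf t$, and $\kappa_g$ for its geodesic curvature. Primes denote derivatives in $\theta$ and dots denote derivatives in arc length.

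The unit vector $U_h(\theta)$ in the direction of $(x(\theta+h/2)-x(\theta-h/2))/h$ extends smoothly across $h=0$ and is even in $h$. So
\[
B_h[x](\theta)=U_h(\theta+h/2)-U_h(\theta-h/2)
\]
extends to a smooth odd function of $h$, equal to $h\,\mathbf t'+O(h^3)$. In particular
\begin{equation}\label{across}
\langle B_h[x],e\rangle=hv\kappa_g+O(h^3).
\end{equation}
By the Frenet formulas, the chord from $x(\theta)$ spanning a signed arc length $a$ makes with the tangent line an angle whose cosine is
\[
1-\tfrac18\kappa^2a^2-\tfrac1{12}\kappa\dot\kappa\,a^3+O(a^4).
\]
Substitute $a=\pm hv+\frac12h^2v'+O(h^3)$, subtract, and use oddness in $h$. This gives
\begin{equation}\label{along}
\langle B_h[x],x'\rangle=-\tfrac1{12}h^3(\kappa^2v^3)'+O(h^5).
\end{equation}
Moreover, for all small $h>0$,
\begin{equation}\label{mean}
\int_0^1\langle B_h[x],x'\rangle\,d\theta=-\int_0^1\frac{d}{d\theta}|x(\theta+h)-x(\theta)|\,d\theta=0 .
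\end{equation}
Define
\[
E(x,h)=\Bigl(\frac{\langle B_h[x],e\rangle}{hv},\ -\frac{12\,\langle B_h[x],x'\rangle}{h^3}\Bigr).
\]
This pair of functions of $\theta$ is smooth and even in $h$, and smooth in any parameters on which $x$ depends smoothly. Its second entry has mean zero by \eqref{mean}. By \eqref{across} and \eqref{along},
\[
E(x,0)=\bigl(\kappa_g,\,(\kappa^2v^3)'\bigr).
\]
This vanishes at $x=\gamma$, where $\kappa^2v^3$ is a positive constant $Q$. The linearization of $E(\cdot,0)$ at $\gamma$, applied to a field $Y=y\,e+\xi\,\gamma'$, is
\[
DY=\bigl(\ddot y+Ky,\ 3Q\xi''+(Gy)'\bigr),
\]
where $G$ is a linear differential operator with smooth periodic coefficients.

The operator $D$ maps onto all smooth periodic pairs $(R_1,R_2)$ with $\int R_2\,d\theta=0$. Indeed, since $\gamma$ is hyperbolic, the Jacobi equation has no nonzero periodic solution, so $\ddot y+Ky=R_1$ has a periodic solution. Then $3Q\xi''=R_2-(Gy)'$ has one too, because its right side has mean zero.

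We now construct fields $Y_1,Y_2,\dots$ along $\gamma$ such that
\[
x_h=\exp_\gamma\bigl(h^2Y_1+\dots+h^{2j}Y_j\bigr)\quad\text{satisfies}\quad E(x_h,h)=O(h^{2j+2}).
\]
This holds for $j=0$. If it holds for $j$, then by evenness
\[
E(x_h,h)=h^{2j+2}R+O(h^{2j+4}),
\]
and the second entry of $R$ has mean zero. Adding $h^{2j+2}Y_{j+1}$ to the exponent changes $E$ by $h^{2j+2}DY_{j+1}+O(h^{2j+4})$. So a solution of $DY_{j+1}=-R$ completes the induction. Since $e$ and $x'$ span the tangent plane, stopping at any $j$ with $2j+2\ge r$ proves the lemma.
\end{proof}

This completes the proofs of theorems~\ref{thm:open} and~\ref{thm:main}.

\section{Further remarks}

\begin{remark}
The intercepts matter. Adding $1/2$ to all of them in lemma~\ref{lem:polygons} reverses every crossing and produces the mirror image of $L$. So it would not be enough to know that some periodic trajectory with $N$ reflections runs along a given closed geodesic. Lemma~\ref{lem:formal} makes the polygons almost trajectories for all intercepts at once, and the tilt in section~\ref{sec:heart} selects the intercepts we want.
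\end{remark}

\begin{remark}
The bound in lemma~\ref{lem:framing} is independent of the curve. This is what allows the word length $M$ in lemma~\ref{lem:braid} to be fixed before the long geodesic $c$ is chosen.
\end{remark}

\section{Conclusion}

A generic smooth convex table in three-space places no restriction on the knotting and linking of its periodic trajectories, even arbitrarily close to its boundary. A prolate spheroid, however nearly round, obeys the same restriction as a circular cylinder.

\section{Some open questions}

{\sc Analytic tables.} Our perturbations have small supports, and the neighbourhood in which a link persists depends on the link. So we have not produced a single real analytic table containing all links, nor an open set of universal tables. Do they exist?

{\sc Ellipsoids.} Pecker's theorem shows that a cylinder becomes universal as soon as its circular base is deformed into an ellipse. Does the same happen when a spheroid is deformed into an ellipsoid with three distinct axes? The geodesic flow of an ellipsoid is integrable and has no horseshoe, so our construction does not apply to it.

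{\sc Counting reflections.} Kronecker's theorem gives no bound for $N$. In a generic table, how many knot types are realized with at most $N$ reflections?

\end{document}
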